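# A short proof of the relative Dobrowolski–Laurent bound for CM elliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ratazzi's lower bound for the Néron–Tate height on a CM elliptic curve in terms of the degree over $K^{\rm ab}$. The proof uses no auxiliary function, Siegel lemma, zero estimate or descent on conductors. It also lowers the exponent of the logarithmic factor from 13 to 4.

## 1. Introduction

Let $E$ be an elliptic curve with complex multiplication over a number field $K$, and let $\hat h$ be its Néron–Tate height. For $D\ge1$ put
$$\ell(D)=\frac{\log 2D}{\log\log 5D}.$$
This function is increasing and at least 1.

**Theorem 1.** *There is $c=c(E/K)>0$ such that every non-torsion $P\in E(\overline K)$ satisfies*
$$\hat h(P)\ \ge\ \frac{c}{D\,\ell(D)^4},\qquad D=[K^{\rm ab}(P):K^{\rm ab}].$$

The main theorem of Ratazzi [R, Théorème 1.1] is this statement with exponent 13, so it follows from Theorem 1. The same lemmas give his second theorem [R, Théorème 1.2].

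**Theorem 2.** *For $c_0>0$ there is $c=c(E/K,c_0)>0$ with the following property. Let $F/K$ be abelian, let $P\in E(\overline K)$ be non-torsion, and put $D_F=[F(P):F]$. If at most $c_0\,\ell(D_F)^2$ rational primes ramify in $F$, then $\hat h(P)\ge c/(D_F\,\ell(D_F)^3)$.*

### Previous results

For the degree over $K$, Laurent [Lau] proved the bound with exponent 3, the analogue of Dobrowolski's theorem [Do]. Winckler [W] gave an explicit version by arithmetic intersection theory.

For the degree over $K^{\rm ab}$, Baker [B] treated $D=1$ and Ratazzi treated all $D$. Carrizosa [Ca] extended bounds of this shape to CM abelian varieties. The proofs of Ratazzi and Carrizosa use the transcendence method. I know of no other proof for general $D$, and of no earlier exponent below 13 for elliptic curves.

For $\mathbb G_m$, the relative bound is due to Amoroso–Dvornicich [AD] when $D=1$ and $K=\mathbb Q$, and to Amoroso–Zannier [AZ] in general. Amoroso–Delsinne [ADe] lowered the power of $\log 2D$ there from 13 to 4; see also Rovera [Ro].

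### What is new

Ratazzi builds auxiliary polynomials in $\wp(z)$ and $\wp(Nz)$ by an absolute Siegel lemma. He estimates their derivatives, performs two extrapolations in two charts each, and counts zeros. To make the zeros distinct, he minimises a counterexample with respect to degree, conductor and field of definition, and analyses several towers of fields.

The present proof has three ingredients.

1. One inequality bounds how $p$-adically close Galois orbits of small height can be (§3).
2. One congruence for the Chow form of an orbit produces close orbits, at ramified and unramified primes alike (§4).
3. The descent on conductors is replaced by the fact that a nonzero endomorphism of $\mathbb Q_p/\mathbb Z_p$ is surjective, applied to each prime separately (Lemma 7).

Several ideas are borrowed. Summing local heights over differences of points is the method of Hindry–Silverman [HS]. Lemma 3 is Elkies' lemma [La, VI §5] with weights, which play the role of the multiplicities of Cantor–Straus [CS]; §3 is in the spirit of [W]. Mello [M] also combines congruences between forms with an energy bound, at one supersingular prime. The cyclotomic congruence in Lemma 6(c) and the idea of translating by torsion come from [AD, AZ, B, R]. The division into three cases in §5 follows [ADe].

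## 2. Standard facts and notation

All constants depend only on $E/K$, except that in §6 they may also depend on $c_0$.

### Complex multiplication

Enlarging $K$, or applying an isogeny defined over $K$, does not increase $D$ and multiplies heights by a constant. So we may assume that $E$ has good reduction everywhere, and that $\operatorname{End}_K(E)$ is the maximal order $\mathcal O_k$ of an imaginary quadratic field $k\subset K$.

Put $L=K^{\rm ab}$. We use two classical facts [Si2, Ch. II; ST]:

- every torsion point of $E$ is rational over $L$;
- the Frobenius endomorphism of the reduction of $E$ at any prime lifts to an endomorphism of $E$.

Call a prime number $p$ *split* if it is odd and splits completely in $K$. By Chebotarev's theorem, the $n$-th split prime is $O(n\log 2n)$. For each split $p$, fix a prime $\mathfrak p\mid p$ of $K$, so that $K_{\mathfrak p}=\mathbb Q_p$. Let $\alpha_p\in\mathcal O_k$ lift the Frobenius at $\mathfrak p$. It has degree $p$, so it multiplies heights by $p$. Since $p$ splits in $k$,
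$$\ker\alpha_p^n\simeq\mathcal O_k/(\alpha_p^n)\simeq\mathbb Z/p^n\mathbb Z .$$

### Local heights

For a place $v$ of $K$, let $\lambda_v$ be the Néron function on $E(\overline{K_v})\setminus\{O\}$, for the absolute value extending the usual one on $\mathbb Q_v$. It is even and has the following description [Si2, Ch. VI; La, II §5].

- If $v$ is finite, then $\lambda_v(Q)=\frac12\log\max(1,|x(Q)|_v)\ge0$ on a Weierstrass equation with good reduction.
- If $v$ is infinite, write $E(\mathbb C)=\mathbb C/\Lambda$ with $\Lambda$ of covolume 1. Then $\lambda_v$ is integrable, is smooth away from 0, has mean zero, and has distributional Laplacian $2\pi(1-\delta_0)$.

For $Q\in E(\overline K)\setminus\{O\}$, let $\bar\lambda_v(Q)$ be the average of $\lambda_v(\iota Q)$ over the $K$-embeddings $\iota:K(Q)\to\overline{K_v}$. Then
$$h(Q)=\sum_v[K_v:\mathbb Q_v]\,\bar\lambda_v(Q),\tag{1}$$
where $h$ is a fixed positive multiple of $\hat h$. We work with $h$ from now on.

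### Orbits

An *orbit* is an orbit of $\operatorname{Gal}(\overline K/L)$ in $E(\overline K)$. The points of an orbit $X$ have a common height $h(X)$. The abelian group $\operatorname{Gal}(L/K)$ permutes the orbits. If $X$ is an orbit, so are $\alpha_pX$ and, for any torsion point $T$, the translate $X+T$.

For distinct orbits $X,Y$ of the same size $D$, put
$$(X,Y)_p=\frac1D\sum_{Q\in X,\ R\in Y}\bar\lambda_{\mathfrak p}(Q-R),\qquad (X,Y)=\sum_{p\text{ split}}(X,Y)_p .$$
These numbers are nonnegative and symmetric. They do not change when $X$ and $Y$ are translated by the same torsion point.

Call $X$ *reduced* if every $\alpha_p$ is injective on $X$. This property is preserved by conjugation and by torsion translation.

Suppose $\alpha_p$ is not injective on $X$. Then $X+T$ meets $X$, and hence equals $X$, for some generator $T$ of $\ker\alpha_p$. Therefore
$$|\alpha_pX|=|X|/p,\qquad h(\alpha_pX)=p\,h(X).$$
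Replacing $X$ by $\alpha_pX$ lowers $|X|$ and preserves $|X|\,h(X)$. After finitely many such steps the orbit is reduced. So for Theorem 1 it suffices to prove
$$D\,h(X)\gg\ell(D)^{-4}\quad\text{for reduced orbits $X$ of size $D$ with $h(X)>0$.}\tag{2}$$

## 3. The global inequality

**Lemma 3.** *Let $v$ be an infinite place. For distinct $z_1,\dots,z_N\in E(\mathbb C)$ and real $m_i\ge0$,*
$$\sum_{i\ne j}m_im_j\lambda_v(z_i-z_j)\ \ge\ -C_v\log(2N)\sum_i m_i^2 .$$

*Proof.* Let $\Lambda^*$ be the lattice dual to $\Lambda$ in $\mathbb C=\mathbb R^2$. For $t>0$, Poisson summation gives
$$\theta_t(z):=\sum_{\xi\in\Lambda^*}e^{-\pi t|\xi|^2}e^{2\pi i\,\xi\cdot z}=\frac1t\sum_{\omega\in\Lambda}e^{-\pi|z+\omega|^2/t}>0 .$$
Thus $\theta_t$ has mean 1, $\theta_t(0)=O(1/t)$ for $t\le1$, and $\theta_t-1$ decays exponentially as $t\to\infty$. For $z\neq0$ we have
$$\lambda_v(z)=\frac12\int_0^\infty(\theta_t(z)-1)\,dt .$$
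Indeed, both sides are integrable and continuous away from 0, with mean zero and Fourier coefficient $1/(2\pi|\xi|^2)$ at each $\xi\ne0$.

Put $g=\frac12\int_{1/N}^\infty(\theta_t-1)\,dt$. Then $\lambda_v\ge g-\frac1{2N}$ and $g(0)=O(\log 2N)$. The Fourier coefficients of $g$ are nonnegative and summable, so $\sum_{i,j}m_im_j\,g(z_i-z_j)\ge0$. The sum in the lemma is therefore at least
$$-g(0)\sum m_i^2-\frac1{2N}\Big(\sum m_i\Big)^2\ \ge\ -\Big(g(0)+\frac12\Big)\sum m_i^2.\qquad\square$$

**Proposition 4.** *There is a constant $A\ge3$ with the following property. Let $M\ge A\,\ell(D)$ and $n\le M^4$. Let $X_1,\dots,X_n$ be distinct orbits of size $D$ and height at most $H$. Then for all real $m_i\ge0$,*
$$\sum_{i\ne j}m_im_j\,(X_i,X_j)\ \le\ 4DH\Big(\sum m_i\Big)^2+\frac{M\log M}{4}\sum m_i^2 .\tag{3}$$

*Proof.* Give each $Q\in X_i$ the weight $m_Q=m_i$. Consider $\sum m_Qm_R\,h(Q-R)$, taken over ordered pairs of distinct points of $\bigcup X_i$.

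By the parallelogram law $h(Q-R)\le4H$, so this sum is at most $4HD^2(\sum m_i)^2$. By (1), Lemma 3 and nonnegativity at the finite places, it is at least
$$D\sum_{i\ne j}m_im_j(X_i,X_j)-C\log(2DM^4)\cdot D\sum m_i^2$$
for a constant $C$.

It remains to make $C\log(2DM^4)\le\frac14M\log M$. We have $\log\log5D\ll\log(3\ell(D))\le\log M$, with an absolute implied constant. Hence
$$\log(2DM^4)\ll\ell(D)\log M\le A^{-1}M\log M,$$
and any sufficiently large $A$ works. $\square$

## 4. Close orbits at one prime

Fix a split prime $p$ and write $\alpha=\alpha_p$. Choose a $K$-embedding $\iota:\overline K\to\overline{K_{\mathfrak p}}=\overline{\mathbb Q}_p$.

Through $\iota$, the group $\operatorname{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$ maps to $\operatorname{Gal}(L/K)$, and so acts on orbits and on torsion points. Changing $\iota$ conjugates this map. Since $\operatorname{Gal}(L/K)$ is abelian, *the action is independent of $\iota$*, and it factors through $\operatorname{Gal}(\mathbb Q_p^{\rm ab}/\mathbb Q_p)$.

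By the local Kronecker–Weber theorem, $\mathbb Q_p^{\rm ab}=\mathbb Q_p^{\rm ur}(\mu_{p^\infty})$, and the inertia group is
$$I=\operatorname{Gal}(\mathbb Q_p^{\rm ab}/\mathbb Q_p^{\rm ur})=\mathbb Z_p^\times .$$
Let $e_p(X)$ be the number of $I$-conjugates of an orbit $X$.

Let $\mathcal O$ be the valuation ring of $\overline{\mathbb Q}_p$. For a vector or polynomial, let $\|\cdot\|$ be the largest absolute value of a coefficient. Let $\mathcal E\subset\mathbb P^2_{\mathbb Z_p}$ be a smooth Weierstrass model of $E$. Represent $Q\in E(\overline{\mathbb Q}_p)$ by the unique coordinate vector $\mathbf q\in\mathcal O^3$ that has a unit coordinate and whose first unit coordinate is 1.

Identify an orbit $X$ with $\iota X$, and define its Chow form
$$f_X(\mathbf u)=\prod_{Q\in X}\mathbf q\cdot\mathbf u\ \in\ \mathcal O[u_0,u_1,u_2].$$
Clearly $f_{\sigma X}=\sigma f_X$ for $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$. Write $f^{(p)}$ for the form obtained by raising each coefficient of $f$ to the $p$-th power.

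**Lemma 5.**

(i) *If $\alpha$ is injective on $X$, then $f_{\alpha X}\equiv f_X^{(p)}\pmod{p\mathcal O}$.*

(ii) *If $X\ne Y$ are orbits of size $D$, then*
$$\frac1D\sum_{Q\in X,\,R\in Y}\lambda_{\mathfrak p}(Q-R)\ \ge\ -\log\|f_X-f_Y\| .$$

*Proof.* (i) Since $\mathcal E$ is the Néron model, $\alpha$ extends to $\mathcal E$, and on the special fibre it is the Frobenius morphism. On points with values in the $\mathbb F_p$-algebra $\mathcal O/p\mathcal O$, it therefore raises coordinates to the $p$-th power. This respects our normalisation, so the vector of $\alpha Q$ is congruent to $(q_0^p,q_1^p,q_2^p)$ modulo $p\mathcal O$. Now multiply over $Q\in X$, using that $a\mapsto a^p$ is a ring endomorphism of $\mathcal O/p\mathcal O$.

(ii) First we check that, for $Q\neq R$,
$$\lambda_{\mathfrak p}(Q-R)=-\log\|\mathbf q\times\mathbf r\|.\tag{4}$$
For $0\neq a\in\mathcal O$, the inequality $\|\mathbf q\times\mathbf r\|\le|a|$ says that $Q$ and $R$ have the same image in the group $\mathcal E(\mathcal O/a\mathcal O)$. So $\|\mathbf q\times\mathbf r\|$ depends only on $Q-R$, and we may take $R=(0:1:0)$ and $Q=(x:y:1)$. Then
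$$\|\mathbf q\times\mathbf r\|=\frac{\max(1,|x|)}{\max(1,|x|,|y|)}=\max(1,|x|)^{-1/2}$$
by the Weierstrass equation. This proves (4).

Now fix $R\in Y$ and substitute $\mathbf u=\mathbf r\times\mathbf z$, where $\mathbf z$ is a vector of indeterminates. Since $\mathbf q\cdot(\mathbf r\times\mathbf z)=(\mathbf q\times\mathbf r)\cdot\mathbf z$, we have $f_Y(\mathbf r\times\mathbf z)=0$. By Gauss's lemma,
$$\prod_{Q\in X}\|\mathbf q\times\mathbf r\|=\|f_X(\mathbf r\times\mathbf z)\|=\|(f_X-f_Y)(\mathbf r\times\mathbf z)\|\le\|f_X-f_Y\|.$$
Take $-\log$ and average over $R\in Y$. $\square$

**Lemma 6.** *Let $X$ be a reduced orbit of size $D$ with $h(X)>0$, and put $e=e_p(X)$.*

(a) *If $e=1$, there is an orbit $Y$ of size $D$ and height $p\,h(X)$ with $(X,Y)_p\ge\log p$.*

(b) *Each of the $e-1$ conjugates $Y\ne X$ of $X$ under $I$ satisfies $(X,Y)_p\ge(\log p)/e$.*

(c) *If $e_p(\alpha X)=e$, there are $\min(e,p)$ distinct orbits of size $D$ and height $p\,h(X)$, any two of which satisfy $(Y,Y')_p\ge\log p$.*

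*Proof.* The orbits constructed below do not depend on $\iota$, and the estimates hold for every $\iota$. By Lemma 5(ii), averaged over $\iota$, it therefore suffices to bound differences of Chow forms.

Let $J\subset I$ be the stabiliser of $X$. Its fixed field $K_X\subset\mathbb Q_p^{\rm ab}$ is a totally ramified Galois extension of $\mathbb Q_p^{\rm ur}$ of degree $e$. The coefficients of $f_X$ are integers of $K_X$.

(a) Here the coefficients lie in the ring of integers $\mathbb Z_p^{\rm ur}$ of $\mathbb Q_p^{\rm ur}$. On this ring a Frobenius element $\phi$ satisfies $\phi a\equiv a^p\pmod p$. Take $Y=\alpha\phi^{-1}X$, which has height $p\,h(X)$ and so differs from $X$. By Lemma 5(i),
$$f_Y\equiv(\phi^{-1}f_X)^{(p)}\equiv f_X\pmod{p\mathcal O}.$$

(b) Each $\sigma\in I$ acts trivially on the residue field of $K_X$. Hence $\|\sigma f_X-f_X\|\le p^{-1/e}$.

(c) Put $U_0=I$ and $U_n=1+p^n\mathbb Z_p$ for $n\geq 1$. Take the least $n\ge1$ with $U_n\subset J$. The number of $U_{n-1}$-conjugates of $X$ is $e$ if $n=1$, and is $p$ if $n>1$. Their images under $\alpha$ are distinct, because $e_p(\alpha X)=e_p(X)$.

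Let $\zeta$ be a primitive $p^n$-th root of unity. Each coefficient of $f_X$ has the form $a=\sum a_i\zeta^i$ with $a_i\in\mathbb Z_p^{\rm ur}$. Every $\sigma\in U_{n-1}$ fixes $\zeta^p$ and the $a_i$, so
$$(\sigma a)^p\equiv\sum a_i^p\zeta^{pi}\equiv a^p\pmod{p\mathcal O}.$$
By Lemma 5(i), the forms $f_{\alpha\sigma X}$ with $\sigma\in U_{n-1}$ are all congruent modulo $p\mathcal O$. $\square$

The hypothesis of (c) can always be arranged by a translation.

**Lemma 7.** *Every orbit has a torsion translate $X$ with $e_p(\alpha X)=e_p(X)$.*

*Proof.* Choose the translate $X$ with $e_p(X)$ minimal. Since $p$ is odd, $I$ is procyclic. So the stabiliser of $\alpha X$, an open subgroup of $I$, has a topological generator $\tau$. From $\alpha\tau X=\alpha X$ we see that $\tau X$ meets $X+S$ for some $S\in\ker\alpha$. Both are orbits, so $\tau X=X+S$.

The group $W=\bigcup_n\ker\alpha^n\simeq\mathbb Q_p/\mathbb Z_p$ lies in the kernel of reduction, because Frobenius is injective on $\overline{\mathbb F}_p$-points. A point of order $p^n$ in the kernel of reduction generates an extension of $\mathbb Q_p$ with ramification index at least $p^n-p^{n-1}$ [Si1, Theorem IV.6.1]. Hence no open subgroup of $I$ acts trivially on $W$. So $1-\tau$ is a nonzero endomorphism of $W$, and is therefore surjective.

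Write $S=T-\tau T$ with $T\in W$. Then $\tau(X+T)=X+T$, so the stabiliser of $X+T$ contains that of $\alpha X$. Consequently
$$e_p(X)\le e_p(X+T)\le e_p(\alpha X)\le e_p(X).\qquad\square$$

## 5. Proof of Theorem 1

We prove (2). Let $X$ be reduced, of size $D$ and height $h>0$, and put $M=\lceil A\,\ell(D)\rceil$. We must show that $Dh\gg M^{-4}$.

Choose $2M^3$ split primes in $[M,\,BM^3\log M]$, where $B\ge1$ is a constant. For each of them, let $X_p=X+T_p$ be a translate given by Lemma 7, and put $e_p=e_p(X_p)$. At least one of the following three cases occurs.

**Case 1: some $e_p\ge M$.** Apply (3), with all weights 1, to $M$ of the orbits that Lemma 6(c) gives for $X_p$. We obtain
$$M(M-1)\log M\le4Dph\,M^2+\tfrac14M^2\log M .$$
Hence $Dph\ge\frac1{16}\log M$, and $Dh\ge1/(16BM^3)$.

In each of the other two cases we will find $n<M^4$ distinct orbits $Y_1,\dots,Y_n\neq X$, of size $D$, with
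$$\sum_i(X,Y_i)\ge\tfrac12M^3\log M.\tag{5}$$
Let $H$ bound the heights of $X$ and the $Y_i$. Give $X$ weight $M^2$ and each $Y_i$ weight 1. The left side of (3) is then at least $M^5\log M$, and its last term is at most $\frac12M^5\log M$. Therefore
$$DH\,(M^2+n)^2\ge\tfrac18M^5\log M.\tag{6}$$

**Case 2: $M^3$ of the primes have $e_p=1$.** For each of them, take the orbit that Lemma 6(a) gives for $X_p$, and translate it by $-T_p$. The resulting orbit $Y$ has height $ph$ and satisfies $(X,Y)_p\ge\log M$.

These $n=M^3$ orbits have different heights, so they are distinct, and (5) holds. With $H=BM^3(\log M)\,h$, inequality (6) gives $Dh\ge1/(32BM^4)$.

**Case 3: $M^3$ of the primes have $1<e_p<M$.** For each of them, take the $e_p-1$ orbits that Lemma 6(b) gives for $X_p$, and translate them by $-T_p$. They differ from $X$, have height $h$, and satisfy
$$\sum_Y(X,Y)_p\ge\frac{e_p-1}{e_p}\log p\ge\tfrac12\log M .$$
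Let $Y_1,\dots,Y_n$ be the distinct orbits so obtained, so that $n\le M^3(M-2)$. An orbit may arise from several primes, but (5) still holds, because $(X,Y)$ is the sum of all the $(X,Y)_p$. With $H=h$ and $M^2+n\le M^4$, inequality (6) gives $Dh\ge1/(8M^3)$.

In every case $Dh\gg M^{-4}\gg\ell(D)^{-4}$. $\blacksquare$

## 6. Proof of Theorem 2

Let $D_F$ be the degree in the statement, and put $M=\lceil A\,\ell(D_F)\rceil$. When enlarging $K$ as in §2, replace $F$ by its compositum with the new $K$. After this change and the isogeny of §2, we still have $[F(P):F]\le D_F$, and at most $c_0M^2$ split primes ramify in $F$.

Let $X$ be the orbit of $P$, of size $D$ and height $h$. Let $r$ be the number of its $\operatorname{Gal}(L/F)$-conjugates, so that $rD=[F(P):F]\le D_F$. If $r\ge M$, Theorem 1 gives $D_Fh\ge MDh\gg M^{-3}$, as required.

Suppose $r<M$. It suffices to show that $Dh\gg M^{-3}$. Passing to a reduced orbit preserves $Dh$ and increases neither $D$ nor $r$, so we may assume that $X$ is reduced.

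Choose $M^2$ split primes in $[M,\,B'M^2\log M]$ that are unramified in $F$, where $B'=B'(K,c_0)$. For each, apply Lemma 6(a) or 6(b) to $X$ itself, according as $e_p(X)=1$ or $e_p(X)>1$. This gives orbits $Y\ne X$ with $\sum_Y(X,Y)_p\ge\frac12\log M$.

Part (a) contributes at most $M^2$ orbits in all. Part (b) contributes fewer than $r$ in all, because inertia at these primes acts through $\operatorname{Gal}(L/F)$. So we have at most $2M^2$ distinct orbits $Y$, of height at most $H=B'M^2(\log M)\,h$, with $\sum_Y(X,Y)\ge\frac12M^2\log M$.

Give $X$ weight $M$ and each $Y$ weight 1. Then (3) yields
$$M^3\log M\le4DH(3M^2)^2+\tfrac34M^3\log M .$$
Hence $Dh\ge1/(144B'M^3)$. $\blacksquare$
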